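\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\begin{document}

\title[A sharp decomposability test]{Involutive Yang--Baxter solutions: a sharp decomposability test for the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Rump, the diagonal map $T$ of an indecomposable involutive solution to the Yang--Baxter equation moves at least one point. We determine, for almost every size $n$, exactly how many points it has to move. For every $n$, we show that there is a prime $p$, dividing $n$ with some exponent $e\geq 1$, such that at least $n(1-1/p)^{e-1}$ points lie in $T$-cycles of length divisible by~$p$. This inequality contains the decomposability theorems of Rump, Ram\'irez--Vendramin, Camp-Mora--Sastriques and Lebed--Ram\'irez--Vendramin. We construct solutions attaining it for every $p$ and every $e$. They realise the minimum for all cube-free sizes, and for a set of sizes of density one.
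\end{abstract}

\maketitle

\section{Introduction}

In this paper, a \emph{solution} is a finite set $X$, of size $n>1$, together with a map
\[
r\colon X\times X\to X\times X,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),
\]
such that $r^2=\Id$, all the $\sigma_x$ and $\tau_x$ are permutations of $X$, and the Yang--Baxter equation
\[
(r\times\Id)(\Id\times r)(r\times\Id)=(\Id\times r)(r\times\Id)(\Id\times r)
\]
holds. The $\sigma_x$ generate the \emph{permutation group} $\GG=\GG(X,r)$. The solution is \emph{indecomposable} if $\GG$ is transitive on $X$. Equivalently, $X$ is not a disjoint union of two non-empty sub-solutions \cite{ESS}.

Indecomposable solutions are the basic objects in the classification problem, and much work has gone into recognising them from a single permutation. This is the \emph{diagonal map} $T(x)=\tau_x^{-1}(x)$, whose inverse is $x\mapsto\sigma_x^{-1}(x)$. Its cycle lengths form the \emph{$T$-partition} of $n$. For an indecomposable solution, the following restrictions are known.
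\begin{itemize}
\item $T\neq\Id$. This was conjectured by Gateva-Ivanova and proved by Rump \cite[Theorem 1]{Rump05}.
\item $T$ is not an $(n-1)$-cycle, nor an $(n-2)$-cycle with $n$ odd, nor an $(n-3)$-cycle with $3\nmid n$ (Ram\'irez--Vendramin \cite{RV}).
\item The order of $T$ is not coprime to $n$ (Camp-Mora--Sastriques \cite{CMS}).
\item Several further partitions are impossible, namely certain ones in size $pq$ and certain ones with three terms (Lebed--Ram\'irez--Vendramin \cite[Theorems C--F]{LRV}, by means of cabling).
\item If $\GG$ is nilpotent or $n$ is a prime power, then $T$ can be a transposition only for $n\in\{2,4\}$, and a $3$-cycle only for $n=3$ (Castelli--Kanrar \cite{CK}).
\end{itemize}
The last result addresses questions of Ram\'irez and Vendramin, who had noticed that the diagonals of small indecomposable solutions have few fixed points; see \cite[Questions 3.17--3.19]{RV}. None of these results says how few they must be in general.

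Our main theorem gives such a bound. We write $e_p(n)$ for the exponent of a prime $p$ in $n$, and $\Omega(n)=\sum_p e_p(n)$.

\begin{thmA}\label{T:bound}
Let $(X,r)$ be an indecomposable solution of size $n$. There is a prime $p$ dividing $n$ such that the terms of the $T$-partition which are divisible by $p$ add up to at least
\[
n\Bigl(1-\frac1p\Bigr)^{e_p(n)-1}.
\]
\end{thmA}

For example, when $n=14$ all the terms are even, or all are multiples of~$7$. When $n=45$, all the terms are multiples of $5$, or the multiples of $3$ add up to at least $30$. The first four items above are consequences of Theorem~\ref{T:bound}, and the extra hypothesis in the fifth can be dropped (Section~\ref{S:applications}).

The bound is optimal for every prime and every exponent.

\begin{thmA}\label{T:examples}
Let $p$ be a prime divisor of $n$, and $k$ an integer satisfying
\[
1\leq k\leq e_p(n)-1,\qquad 2k\leq\Omega(n).
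\]
There is an indecomposable solution of size $n$ whose diagonal has order $p$ and moves exactly $n(1-1/p)^k$ points.
\end{thmA}

In particular, the fixed points of $T$ can make up a proportion of $X$ arbitrarily close to $1$. Denote by $s(n)$ the least number of points moved by the diagonal of an indecomposable solution of size $n$. Rump's theorem says that $s(n)>0$. Our two theorems together give the exact value.

\begin{thmA}\label{T:exact}
Suppose that $\Omega(n)\geq 2e_p(n)-2$ for all primes $p$. Then
\[
s(n)=n\,\min_{p\mid n}\Bigl(1-\frac1p\Bigr)^{e_p(n)-1}.
\]
The hypothesis holds for all cube-free $n$, and for a set of integers of natural density one.
\end{thmA}

Thus $s(12)=s(24)=6$, $s(45)=30$ and $s(54)=24$. For the remaining sizes, which include the prime powers $p^e$ with $e\geq3$, Theorems~\ref{T:bound} and~\ref{T:examples} give a lower and an upper bound, and we do not determine $s(n)$ in general.

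Some special cases were already available. For square-free $n$, Theorem~\ref{T:bound} follows from the theorem of Ced\'o and Okni\'nski \cite{CO23} that indecomposable solutions of such sizes are multipermutation. For $n=p^2$, Theorems~\ref{T:bound} and~\ref{T:examples} can be read off from the classification by Dietzel, Properzi and Trappeniers \cite{DPT}; see also \cite{CO21}. The case where $T$ is an $n$-cycle is studied in \cite{Dietzel}.

The proof of Theorem~\ref{T:bound} starts from the cabling of \cite{LRV}, which we use to isolate one prime. We then find a homomorphism to $\F_p$ which is non-zero only at points moved by $T$; for nilpotent $\GG$ such a map appears in \cite{CK}. The new step is to bound its support. Viewed as a function on the \emph{additive} group of a brace, the homomorphism can be differentiated repeatedly. We show that each differentiation costs at most a factor $1-1/p$ for each factor $p$ that it removes from the size of a certain orbit. The counting is in the spirit of the Schwartz--Zippel lemma. A lemma on solvable linear groups excludes the one configuration in which the cost would be higher.

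\section{Cabling at a prime}\label{S:prime}

In this section we reduce Theorem~\ref{T:bound} to a statement about cocycles. Fix an indecomposable solution $(X,r)$ of size $n$. We use three known facts.
\begin{enumerate}
\item The group $\GG$ is solvable \cite[Theorem 2.15]{ESS}.
\item The group $\GG$ is a brace \cite{Rump07,CJO}. That is, it has a second, abelian group law $+$, with the same neutral element, such that the maps $\lambda_g(h)=gh-g$ define an action of $\GG$ on $(\GG,+)$ by automorphisms. Moreover $\lambda_g(\sigma_x)=\sigma_{g(x)}$, and the $\sigma_x$ generate $(\GG,+)$.
\item For $k\geq1$, the permutations $k\sigma_x$ define the $k$-cabled solution, whose diagonal is $T^k$ \cite[Theorem B]{LRV}. Hence $T^k(x)=x$ if and only if $k\sigma_x$ fixes $x$.
\end{enumerate}

Given a prime $p$, let $P$ be the $p$-primary component of $(\GG,+)$, and let $g_p\in P$ be the component of $g\in\GG$. Since $P$ is stable under $\lambda$ and $ab=a+\lambda_a(b)$, it is also a Sylow $p$-subgroup of the multiplicative group. Put
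\[
a_x=(\sigma_x)_p,\qquad x\in X.
\]
These elements generate $(P,+)$, and $\lambda_g(a_x)=a_{g(x)}$.

\begin{lem}\label{L:cycles}
If $a_x$ does not fix $x$, then the $T$-cycle of $x$ has length divisible by $p$.
\end{lem}

\begin{proof}
Write $|\GG|=|P|\,m$. We have $a_x=k\sigma_x$ for a positive multiple $k$ of $m$ with $k\equiv1\pmod{|P|}$. By (3), the length of the cycle divides $|\GG|$ but not $k$. So it does not divide $m$, and is a multiple of $p$.
\end{proof}

\begin{lem}\label{L:character}
There are a prime $p\mid n$, a transitive subgroup $\Gamma\leq\GG$ containing $P$, and a surjective homomorphism $\chi\colon\Gamma\to\F_p$ which vanishes on every point stabiliser.
\end{lem}

\begin{proof}
In a chief series of $\GG$, take consecutive terms $N<C$ with $C$ transitive and $N$ intransitive. Then $C/N$ is a $p$-group for some prime $p$. The subgroup $\Gamma=PN$ contains $C$, so it is transitive. For $x\in X$, the subgroup $N\Stab_\Gamma(x)$ is proper, since $N$ is intransitive. As $\Gamma/N$ is a $p$-group, this subgroup lies in a normal subgroup of index $p$. The latter contains all point stabilisers, and in particular $p\mid n$.
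\end{proof}

From now on we fix $p$, $\Gamma$ and $\chi$ as in the lemma, and set
\[
e=e_p(n),\qquad \rho=1-\frac1p .
\]
The formula
\[
g*a=(ga)_p=g_p+\lambda_g(a)
\]
defines an action of $\Gamma$ on $(P,+)$ by affine maps. The subgroup $P$ acts regularly, as $u*a=ua$ for $u\in P$. Therefore the stabiliser $E$ of $0$ is a Hall $p'$-subgroup of $\Gamma$, and $\Gamma=PE=EP$.

By a \emph{submodule} we mean an additive subgroup $J$ of $P$ which is stable under all $\lambda_g$, $g\in\Gamma$. It is also a multiplicative subgroup. The stabiliser of the set $J$ for the action $*$ is $JE=EJ$, so this product is a group, with Sylow $p$-subgroup $J$. For $x\in X$, let $d_J(x)$ be the exponent of $p$ in the size of the orbit $EJ(x)$. Note that $d_P(x)=e$.

\begin{lem}\label{L:orbits}
Let $J$ be a submodule, and $x\in X$.
\begin{enumerate}
\item We have $p^{d_J(x)}=\min_{g\in E}|Jg(x)|$. Hence $d_J\leq d_{J'}$ whenever $J\subseteq J'$.
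\item An $E$-invariant function on $X$ has the same mean on $J(x)$ as on $EJ(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $Jg(x)$, $g\in E$, are the $J$-orbits inside $EJ(x)$. Such an orbit has size at least $p^{d_J(x)}$, with equality when $J$ contains a Sylow $p$-subgroup of the stabiliser in $EJ$ of one of its points. By Sylow's theorem this happens for some orbit, which proves (1). For (2), let $g\in E$ and $u\in J$ be independent and uniformly distributed. Then $u(x)$ is uniform on $J(x)$, and $gu(x)$ is uniform on $EJ(x)$.
\end{proof}

Let $V$ be a finite $\F_p\Gamma$-module. We call a map $f\colon P\to V$ a \emph{cocycle} if
\[
f(g*a)=f(g*0)+g\,f(a)\qquad\text{for all } g\in\Gamma,\ a\in P .
\]
In particular $f(0)=0$. The cocycle is \emph{simple} if $f\neq0$ and $V$ is a simple module. The values of any cocycle span a $\Gamma$-stable subspace. So a non-zero cocycle yields a simple one, by composition with a simple quotient of this subspace.

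The restriction of $\chi$ to $P$ is a simple cocycle with values in the trivial module. Indeed, $\chi$ vanishes on $E$, and $g\in(g*0)E$. Hence $\chi(g*0)=\chi(g)$ for all $g\in\Gamma$, and $\chi(g*a)=\chi(ga)=\chi(g*0)+\chi(a)$.

For $b\in P$, write $\Delta_bf(a)=f(a+b)-f(a)$. Since $g*(a+b)=g*a+\lambda_g(b)$, a cocycle satisfies
\begin{equation}\label{E:equiv}
\Delta_{\lambda_g(b)}f(g*a)=g\,\Delta_bf(a).
\end{equation}
Taking $a=0$ and $g=u\in P$, we get
\begin{equation}\label{E:transport}
\Delta_{a_x}f(u)=u\,f\bigl(a_{u^{-1}(x)}\bigr).
\end{equation}
We attach two sets to $f$:
\[
L(f)=\{b\in P:\Delta_bf\text{ is constant}\},\qquad Z(f)=\{x\in X:f(a_x)\neq0\}.
\]

\begin{lem}\label{L:basic}
For a non-zero cocycle $f$, the set $L(f)$ is a submodule, and $Z(f)$ is non-empty and stable under $E$ and $L(f)$.
\end{lem}

\begin{proof}
The set $L(f)$ is closed under addition, and is stable under $\lambda$ by \eqref{E:equiv}. If $Z(f)$ were empty, all the $\Delta_{a_x}f$ would vanish by \eqref{E:transport}, giving $f=0$. For $g\in E$, relation \eqref{E:equiv} with $a=0$ reads $f(a_{g(x)})=g\,f(a_x)$. For $u\in L(f)$ we have $\Delta_{a_x}f(u)=f(a_x)$, so \eqref{E:transport} reads $f(a_x)=u\,f(a_{u^{-1}(x)})$.
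\end{proof}

If $x\in Z(\chi)$, then $a_x$ has no fixed point. By Lemma~\ref{L:cycles}, Theorem~\ref{T:bound} will thus follow from the inequality $|Z(\chi)|\geq\rho^{e-1}n$.

\section{Two lemmas on quadratic maps}\label{S:quadratic}

This section does not involve solutions. Its first lemma restricts the quadratic maps that will arise when we differentiate cocycles. The second one counts their non-zero values.

\begin{lem}\label{L:tensor}
Let $K$ be a finite solvable group, and $W_1,W_2,W_3$ simple $\F_pK$-modules. Suppose that $\beta\in W_1\otimes W_2\otimes W_3$ is fixed by a Hall $p'$-subgroup of $K$. Then, for $g\in K$, the difference $g\beta-\beta$ is never a non-zero pure tensor.
\end{lem}

\begin{proof}
Assume that $t=g\beta-\beta=w_1\otimes w_2\otimes w_3\neq0$. Call a normal subgroup $N$ of $K$ \emph{admissible} if there are subgroups $A_i\leq K$, and simple $\F_pA_i$-submodules $Y_i\subseteq W_i$ containing $w_i$, with the following properties:
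\begin{itemize}
\item[(a)] $W_i$ is the direct sum of the translates $hY_i$, for $h\in K/A_i$;
\item[(b)] $A_i\cap N$ acts on $Y_i$ by scalars;
\item[(c)] $A\cap N$ acts trivially on $Y$, where $A=A_1\cap A_2\cap A_3$ and $Y=Y_1\otimes Y_2\otimes Y_3$.
\end{itemize}
By (a), the module $\Ind_A^KY$ is a direct summand of $W_1\otimes W_2\otimes W_3$. By (c), the action of $A$ on $Y$ extends to $AN$, with $N$ acting trivially. We thus obtain a $K$-homomorphism
\[
\pi\colon W_1\otimes W_2\otimes W_3\longrightarrow\Ind_{AN}^KY
\]
which is the identity on $Y$, and $N$ acts trivially on its target. Since $g\pi(\beta)-\pi(\beta)=\pi(t)\neq0$, the group $K$ is not admissible. The trivial subgroup is admissible, with $A_i=K$ and $Y_i=W_i$. To reach a contradiction, it is enough to show that if $N$ is admissible and $N'/N$ is a chief factor of $K$, then $N'$ is admissible.

Suppose first that $N'/N$ is a $p$-group. The image of $A_i\cap N'$ in $\GL(Y_i)$ is a group of scalars extended by a $p$-group, so it is nilpotent. Its Sylow $p$-subgroup is then normal in the image of $A_i$, and is trivial because $Y_i$ is simple. Hence (b) holds for $N'$. Now $A\cap N'$ acts on $Y$ through a homomorphism to $\F_p^\times$ which is trivial on $A\cap N$. The index of $A\cap N$ in $A\cap N'$ is a power of $p$, so this homomorphism is trivial, and (c) holds as well.

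Suppose next that $N'/N$ has order prime to $p$. It lies in every Hall $p'$-subgroup of $K/N$. So $N'$ fixes $\pi(\beta)$ and $g\pi(\beta)$, and hence $\pi(t)$. As $\pi(t)$ is a non-zero vector in the summand $Y$ of the induced module, we get $N'\leq AN$. Thus $N'=(A\cap N')N$, and $A\cap N'$ fixes $t$. Since $t$ is pure, each $w_i$ is an eigenvector for $A\cap N'$. By Dedekind's law,
\[
A_i\cap N'=(A\cap N')(A_i\cap N),
\]
so $w_i$ is an eigenvector for the normal subgroup $A_i\cap N'$ of $A_i$. Replace $Y_i$ by the corresponding eigenspace, and $A_i$ by the stabiliser of this eigenspace in $A_i$. By Clifford's theorem, the new $Y_i$ is simple over the new $A_i$, and (a) still holds. Property (b) holds for $N'$ by construction. Finally, $A\cap N'$ acts on the new $Y$ by scalars and fixes $t$, which gives (c).
\end{proof}

Now let $p$ be odd, and let $W,V$ be finite $\F_p$-vector spaces. A map $h\colon W\to V$ is polynomial of degree at most $2$ exactly when its second differences $\Delta_w\Delta_{w'}h$ are constant. They then form a symmetric bilinear map, that is, a symmetric tensor $\delta(h)\in W^*\otimes W^*\otimes V$. Denote by $z(h)$ the proportion of points of $W$ at which $h$ vanishes.

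\begin{lem}\label{L:zeros}
Let $p$ be odd, and let $h\colon W\to V$ be a non-zero polynomial map of degree at most $2$.
\begin{enumerate}
\item We have $z(h)\leq2/p$. In case of equality, $\delta(h)$ is a non-zero pure tensor.
\item Suppose that $z(h)<2/p$. Let $S$ be a $p$-group acting on $W$ by affine maps and preserving the zero set of $h$. Define $c(w)$ by $|Sw|=p^{-c(w)}|W|$. Then
\[
\mu:=\frac1{|W|}\sum_{h(w)\neq0}\rho^{-c(w)}\geq1 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider a non-zero component $\xi\circ h$, with $\xi\in V^*$. If it is affine, then $z(\xi\circ h)\leq1/p$. If its quadratic part has rank $1$, it has at most two zeros on each line in a non-isotropic direction, so $z(\xi\circ h)\leq2/p$. If the rank is at least $2$, it has at most $2p-1$ zeros on each translate of a non-degenerate plane, so $z(\xi\circ h)<2/p$. Hence $z(h)\leq2/p$, and equality forces the quadratic part of every non-zero component to have rank exactly $1$. A linear space of quadratic forms of rank at most $1$ has dimension at most $1$. Thus $\delta(h)=\ell\otimes\ell\otimes v$ for some non-zero $\ell\in W^*$ and $v\in V$.

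(2) We use induction on $\dim W$, the case $W=0$ being clear. The linear parts of the elements of $S$ fix a non-zero linear form. So $S$ permutes a family of parallel hyperplanes $W_1,\dots,W_p$. If it permutes them transitively, then $z(h)$ and $\mu$ are unchanged on passing to $W_1$ and its stabiliser, and we are done by induction.

Otherwise $S$ preserves each $W_i$. Let $z_i$ and $\mu_i$ be the quantities attached to the restriction of $h$ to $W_i$. Then
\[
z(h)=\frac1p\sum_iz_i,\qquad \mu=\frac1{p\rho}\sum_i\mu_i=\frac1{p-1}\sum_i\mu_i .
\]
Suppose that $h$ vanishes identically on one hyperplane, say $W_1$. Then $h$ is the product of an equation of $W_1$ and an affine map. Its restrictions to the other $W_i$ are therefore affine, and they are non-zero because $z(h)<2/p$. By induction $\mu_i\geq1$ for $i\neq1$, so $\mu\geq1$.

Suppose finally that no restriction is zero, so that $z_i\leq2/p$ for all $i$. If $z_i<2/p$, then $\mu_i\geq1$ by induction, and this occurs for at least one $i$. If $z_i=2/p$, then $S$ is intransitive on $W_i$, whence
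\[
\mu_i\geq\Bigl(1-\frac2p\Bigr)\rho^{-1}=\frac{p-2}{p-1}.
\]
It follows that $\sum_i\mu_i\geq1+(p-1)\frac{p-2}{p-1}=p-1$.
\end{proof}

\section{The support of a cocycle}\label{S:support}

We return to the notation of Section~\ref{S:prime}, and prove Theorem~\ref{T:bound}. The induction requires a weighted inequality, valid for all simple cocycles.

\begin{thm}\label{T:support}
Let $p$ be odd, let $f\colon P\to V$ be a simple cocycle, and put $L=L(f)$. Then
\[
\sum_{x\in Z(f)}\rho^{d_L(x)}\geq\rho^{e}\,n .
\]
\end{thm}

\begin{proof}
We argue by induction on the index of $L$ in $P$. If $L=P$, then $Z(f)$ is non-empty and $\Gamma$-stable by Lemma~\ref{L:basic}. So $Z(f)=X$, and equality holds.

Assume that $L\neq P$. Choose a submodule $U$ which is minimal among those strictly containing $L$. Then $W=U/L$ is a simple $\F_p\Gamma$-module. Every difference $\Delta_bf$ is invariant under translation by $L$. Hence, for $a\in P$, the formula
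\[
\beta_a(u+L,u'+L)=\Delta_u\Delta_{u'}f(a)
\]
defines a symmetric map $\beta_a\colon W\times W\to V$, which depends only on $a+L$. For the natural action of $\Gamma$ on such maps, \eqref{E:equiv} gives
\begin{equation}\label{E:beta}
\beta_{g*a}=g\beta_a .
\end{equation}

\medskip
\noindent\textbf{Step 1:} \emph{We have $\beta_{a+w}=\beta_a$ for all $a\in P$ and $w\in W$. In particular, each $\beta_a$ is bilinear.}

Let $K$ be the image of $\Gamma$ in $\GL(W)\times\GL(V)$, and let $Q$ be its largest normal $p'$-subgroup. The stabiliser $E_a$ of $a$ for the action $*$ is a Hall $p'$-subgroup of $\Gamma$, so its image contains $Q$. By \eqref{E:beta}, the group $Q$ fixes every $\beta_a$. Given $q\in Q$, choose $g\in E_a$ with image $q$. Then $g*(a+u)=a+\lambda_g(u)$ for $u\in U$, so that
\[
\beta_{a+qw}=q\beta_{a+w}=\beta_{a+w}\qquad\text{for all }w\in W .
\]
As $a$ is arbitrary, the map $a\mapsto\beta_a$ is invariant under translation by all the $qw-w$. These vectors span a $\Gamma$-stable subspace of $W$. If $Q$ acts non-trivially on $W$, they therefore span $W$, and the claim follows.

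If $Q$ acts trivially on $W$, then the values of each $\beta_a$ are fixed by $Q$. When $Q\neq1$, it has no non-zero fixed vector in the simple module $V$, so all the $\beta_a$ vanish. When $Q=1$, we have $K=1$. Indeed, $K$ is solvable, and it has no non-trivial normal $p$-subgroup because it acts faithfully on the semisimple module $W\oplus V$. Then $\beta_a=\beta_0$ for all $a$, by \eqref{E:beta}. This proves the claim in all cases. Bilinearity follows from the identity $\beta_a(w+w',w'')=\beta_{a+w'}(w,w'')+\beta_a(w',w'')$.

\medskip
\noindent\textbf{Step 2:} \emph{Counting on a $U$-orbit.}

For $x\in X$, define
\[
h_x\colon W\to V,\qquad h_x(u+L)=\Delta_{a_x}f(u).
\]
By Step 1 its second differences are constant, and
\[
\delta(h_x)=\beta_{a_x}-\beta_0=a_x\beta_0-\beta_0 .
\]
The tensor $\beta_0\in W^*\otimes W^*\otimes V$ is fixed by $E$. By Lemma~\ref{L:tensor}, $\delta(h_x)$ is not a non-zero pure tensor. So if $h_x\neq0$, then $z(h_x)<2/p$ by Lemma~\ref{L:zeros}(1).

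By \eqref{E:transport}, we have $h_x(u+L)\neq0$ if and only if $u^{-1}(x)\in Z(f)$. Note that $u+L=uL$, so $U$ acts on $W$ by affine maps, as on the cosets of $L$. The $p$-group $S=\Stab_U(x)$ preserves the zero set of $h_x$. The $S$-orbit of $u+L$ in $W$, and the $L$-orbit of $y=u^{-1}(x)$ in $U(x)$, both have density $|SuL|/|U|$. In the notation of Lemma~\ref{L:zeros}, and by Lemma~\ref{L:orbits}(1), this gives
\[
d_L(y)\leq\log_p|L(y)|=\log_p|U(x)|-c(u+L).
\]
As $u$ runs over $U$, the point $y$ is uniformly distributed on $U(x)$. Lemma~\ref{L:zeros}(2) now shows that, whenever $h_x\neq0$,
\begin{equation}\label{E:local}
\frac1{|U(x)|}\sum_{y\in U(x)\cap Z(f)}\rho^{d_L(y)}\geq\rho^{\log_p|U(x)|}.
\end{equation}

\medskip
\noindent\textbf{Step 3:} \emph{There is a simple cocycle $f'$ such that $U\subseteq L(f')$, and $h_x\neq0$ for all $x\in Z(f')$.}

It is enough to find a non-zero cocycle $\widetilde f$ with these two properties, since they pass to a simple quotient.

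If $\beta_a$ depends on $a$, take $\widetilde f(a)=\beta_a-\beta_0$. It is a non-zero cocycle by \eqref{E:beta}, and it is invariant under translation by $U$ by Step 1. Moreover $\widetilde f(a_x)=\delta(h_x)$.

If $\beta_a$ does not depend on $a$, let $\widetilde f(a)$ be the map
\[
W\to V,\qquad u+L\mapsto\Delta_uf(a)-\Delta_uf(0).
\]
By \eqref{E:equiv}, $\widetilde f$ is a cocycle with values in the module of maps from $W$ to $V$. It is non-zero because $U\neq L$. For $u\in U$, the difference $\Delta_u\widetilde f(a)=\beta_a(u+L,\,\cdot\,)$ is independent of $a$. Moreover $\widetilde f(a_x)=h_x-h_x(0)$.

\medskip
\noindent\textbf{Step 4:} \emph{Conclusion.}

Put $L'=L(f')$. By Lemma~\ref{L:basic}, the set $Z(f')$ is a union of $EU$-orbits. Let $\mathcal O$ be one of them, and choose $x\in\mathcal O$ with $|U(x)|=p^{d_U(x)}$. The function equal to $\rho^{d_L}$ on $Z(f)$ and to $0$ elsewhere is $E$-invariant. By Lemma~\ref{L:orbits}(2) and \eqref{E:local}, its mean on $\mathcal O$ is at least $\rho^{d_U(x)}$. Since $U\subseteq L'$, this is at least $\rho^{d_{L'}(x)}$, and $d_{L'}$ is constant on $\mathcal O$. Summing over the orbits, we obtain
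\[
\sum_{y\in Z(f)}\rho^{d_L(y)}\geq\sum_{y\in Z(f')}\rho^{d_{L'}(y)} .
\]
As $L'$ strictly contains $L$, the induction hypothesis applies to $f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound}]
We have to show that $|Z(\chi)|\geq\rho^{e-1}n$. Put $L=L(\chi)$. The function $\chi$ is additive on $L$, and $\chi(\lambda_g(l))=\chi(l)$ for $l\in L$ and $g\in\Gamma$, by \eqref{E:equiv}. So $L_0=\{l\in L:\chi(l)=0\}$ is a submodule, different from $P$. Acting through $\lambda$, the $p$-group $P$ fixes some non-zero element $b+L_0$ of $P/L_0$. For all $a\in P$ we then have
\[
\Delta_b\chi(a)=\chi(\lambda_a^{-1}(b))=\chi(b).
\]
Thus $b\in L\setminus L_0$. In particular $\chi(b)\neq0$, and $b$ has no fixed point in $X$. Consequently every $L$-orbit has at least $p$ points, and $d_L\geq1$ on $X$.

If $p$ is odd, Theorem~\ref{T:support} gives $\rho\,|Z(\chi)|\geq\rho^en$, as required.

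If $p=2$, choose a $P$-orbit of size $2^e$, using Lemma~\ref{L:orbits}(1). By Lemma~\ref{L:orbits}(2), the non-empty set $Z(\chi)$ has the same density in this orbit as in $X$. Being $L$-stable, it contains at least two points of the orbit. Hence $|Z(\chi)|\geq2^{1-e}n=\rho^{e-1}n$.
\end{proof}

\begin{rem}
The inequality holds for every prime satisfying the conclusion of Lemma~\ref{L:character}. When $\GG$ is nilpotent, all prime divisors of $n$ do, with $\Gamma=\GG$.
\end{rem}

\section{Diagonals with many fixed points}\label{S:examples}

In this section we prove Theorem~\ref{T:examples}. A \emph{cycle set} is a set with an operation $\cdot$ whose left multiplications are bijective and satisfy
\[
(x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\]
Finite cycle sets correspond to solutions through $x\cdot y=\sigma_x^{-1}(y)$, and then $x\cdot x=T^{-1}(x)$ \cite[Proposition 1 and Theorem 2]{Rump05}. A cycle set is \emph{square-free} if $x\cdot x=x$ for all $x$. We call a map $\varphi$ from a cycle set to an abelian group a \emph{weight} if
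\[
\varphi(x)+\varphi(x\cdot y)=\varphi(y)+\varphi(y\cdot x).
\]

We first build a square-free cycle set carrying a weight of small support. We then twist it by automorphisms, in such a way that it becomes indecomposable and its diagonal moves only the points of this support. The recursion is modelled on the iterated Boolean function of Ambainis \cite{Amb}. Twisting by a single automorphism is used in \cite{DPT}, and for $n=p^2$ our solution belongs to the family found there.

\begin{lem}\label{L:recursion}
Let $Y'$ be a square-free cycle set with a weight $\varphi'\colon Y'\to\F_p$, and let $I$ be a finite set. On $Y=I\times\F_p\times Y'$, define
\[
(i,t,y)\cdot(i',t',y')=
\begin{cases}
(i',\,t'+\varphi'(y),\,y')&\text{if }i\neq i',\\
(i',\,t',\,y\cdot y')&\text{if }(i,t)=(i',t'),\\
(i',\,t',\,y')&\text{otherwise.}
\end{cases}
\]
Then $Y$ is a square-free cycle set, and $\varphi(i,t,y)=t\,\varphi'(y)$ is a weight.
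\end{lem}

\begin{proof}
Write $m_x$ for left multiplication by $x$, in $Y$ or in $Y'$. Let $\kappa_i$ add $1$ to the middle coordinate of all points whose first coordinate differs from $i$. For a permutation $g$ of $Y'$, let $[g]_{i,t}$ apply $g$ in the fibre over $(i,t)$ and fix the other points. For $x=(i,t,y)$, the map $m_x$ is the product of the commuting permutations $\kappa_i^{\varphi'(y)}$ and $[m_y]_{i,t}$. Clearly $x\cdot x=x$.

Take also $x'=(i',t',y')$. We must check that $m_{x\cdot x'}m_x$ and $\varphi(x)+\varphi(x\cdot x')$ are symmetric in $x$ and $x'$. If $i\neq i'$, they are equal to
\[
\kappa_i^{\varphi'(y)}\kappa_{i'}^{\varphi'(y')}[m_y]_{i,t}[m_{y'}]_{i',t'}
\quad\text{and}\quad
t\varphi'(y)+t'\varphi'(y')+\varphi'(y)\varphi'(y').
\]
If $(i,t)=(i',t')$, they are equal to
\[
\kappa_i^{\varphi'(y)+\varphi'(y\cdot y')}[m_{y\cdot y'}m_y]_{i,t}
\quad\text{and}\quad
t\bigl(\varphi'(y)+\varphi'(y\cdot y')\bigr).
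\]
All four expressions are symmetric. In the remaining case $x\cdot x'=x'$ and $x'\cdot x=x$, while $m_x$ and $m_{x'}$ commute.
\end{proof}

\begin{lem}\label{L:twist}
Let $A$ be an abelian group of automorphisms of a cycle set $Y$, and let $\theta\colon Y\to A$ be a weight which is constant on $A$-orbits. Then $x\bullet y=\theta(x)(x\cdot y)$ defines a cycle set.
\end{lem}

\begin{proof}
We have $(x\bullet y)\bullet(x\bullet z)=\theta(x\cdot y)\theta(x)\bigl((x\cdot y)\cdot(x\cdot z)\bigr)$, which is symmetric in $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:examples}]
Write $n=p^{k+1}m$, so that $\Omega(m)\geq k-1$. Choose sets $I_1,\dots,I_k$, each with at least two elements, as follows. If $k=1$, let $|I_1|=pm$. If $k\geq2$, let $|I_1|=p$ and $|I_2|\cdots|I_k|=m$. Put $I=I_1\times\dots\times I_k$.

Starting from one point with weight $1$, and applying Lemma~\ref{L:recursion} $k$ times, we obtain a square-free cycle set $X=I\times\F_p^k$ of size $n$, with the weight
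\[
\varphi(\bi,\bt)=t_1t_2\cdots t_k .
\]
Its operation has the following description. Take $x=(\bi,\bt)$ and $y=(\bi',\bt')$. Suppose that $\bi$ and $\bi'$ first differ at position $l$, and that $t_j=t'_j$ for all $j<l$. Then $x\cdot y$ is obtained from $y$ by adding $t_{l+1}\cdots t_k$ to $t'_l$, an empty product being $1$. In all other cases $x\cdot y=y$. Hence any permutation of $I$ which preserves the first position of difference induces an automorphism of $X$ preserving $\varphi$.

Identify $I$ with $\F_p\times\Z/m\Z$. For $k=1$ any bijection will do. For $k\geq2$, identify $I_1$ with $\F_p$, and read $(i_2,\dots,i_k)$ as the digits of a residue modulo $m$ in mixed radix, the least significant digit coming first. Write $c(x)\in\F_p$ for the first component of $x\in X$ under this identification. Let $\alpha$ add $1$ to the component in $\F_p$. For $c\in\F_p$, let $\gamma_c$ add $1$ to the component in $\Z/m\Z$ of the points with first component $c$, and fix the other points. These permutations preserve the first position of difference, so they are automorphisms of $X$ preserving $\varphi$.

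The $\gamma_c$ commute, and $c(x\cdot y)=c(y)$. So Lemma~\ref{L:twist} applies with $\theta(x)=\gamma_{c(x)+1}$. In the resulting cycle set, $\varphi$ is still a weight, and $\alpha$ is still an automorphism because $\alpha\gamma_c\alpha^{-1}=\gamma_{c+1}$. Applying the lemma again, with $\theta(x)=\alpha^{\varphi(x)}$, we get the cycle set
\[
x\bullet y=\alpha^{\varphi(x)}\gamma_{c(x)+1}(x\cdot y).
\]
Since $\gamma_{c(x)+1}$ fixes $x$, we have $x\bullet x=\alpha^{\varphi(x)}(x)$. As $\alpha$ preserves $\varphi$, the diagonal fixes the points where $\varphi=0$, and permutes the others in cycles of length $p$. It thus moves exactly $|I|(p-1)^k=n(1-1/p)^k$ points.

It remains to prove indecomposability. The left multiplications of $(X,\bullet)$ permute the fibres $\{\bi\}\times\F_p^k$, and induce on $I$ all the permutations $\alpha^j\gamma_c$. These generate a transitive group. Now fix $y=(\bi',\bt')$ and a position $l$, and let $y^+$ be obtained from $y$ by adding $1$ to $t'_l$. It suffices to show that $y$ and $y^+$ lie in the same orbit. Choose $\bi$ which first differs from $\bi'$ at position $l$, and which has first component $c(y)$ if this is possible. Put
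\[
x=\bigl(\bi,(t'_1,\dots,t'_{l-1},0,1,\dots,1)\bigr).
\]
Then $\varphi(x)=0$ and $x\cdot y=y^+$, so $x\bullet y=\gamma_{c(x)+1}(y^+)$. If $c(x)=c(y)$ or $m=1$, this point is $y^+$. Otherwise $l=1<k$. In that case $x_0=(\bi,\mathbf 0)$ satisfies $x_0\cdot y^+=y^+$, and therefore $x_0\bullet y^+=x\bullet y$.
\end{proof}

\section{Applications: decomposability results}\label{S:applications}

\begin{proof}[Proof of Theorem~\ref{T:exact}]
The lower bound follows from Theorem~\ref{T:bound}. If $n$ is square-free, it equals $n$, and it is attained by the cycle set $x\cdot y=y+1$ on $\Z/n\Z$. Otherwise the minimum is reached at a prime $p$ with $e_p(n)\geq2$, and Theorem~\ref{T:examples} applies with $k=e_p(n)-1$.

Cube-free integers clearly satisfy the hypothesis. If $n$ does not, then for any $M\geq2$, either $n$ is divisible by the $M$-th power of a prime, or $\Omega(n)<2M$. Integers of the first kind have upper density at most $\sum_pp^{-M}$, which tends to $0$ as $M$ grows. Those of the second kind have density $0$.
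\end{proof}

We now compare Theorem~\ref{T:bound} with the earlier tests. In each item, $(X,r)$ is an indecomposable solution of size $n$, the prime $p$ is the one given by the theorem, and $e=e_p(n)$.
\begin{enumerate}
\item The prime $p$ divides both $n$ and the order of $T$. This is the theorem of Camp-Mora and Sastriques, which contains the results of Rump and of Ram\'irez--Vendramin quoted in the introduction.

\item If $n$ is square-free, then $p$ divides every term of the $T$-partition. For a product of two distinct primes, this implies \cite[Theorems C and F]{LRV}. More generally, by Theorem~\ref{T:examples}, a diagonal with a fixed point occurs in size $n$ exactly when $n$ is not square-free.

\item Let $n=ab$, with $T$-partition $(a,c,c')$, where $a,b,c,c'$ are pairwise coprime except possibly for $c$ and $c'$. Then $p$ divides $a$ and no other term, so $a\geq ab(1-1/p)^{e-1}$. Hence $b\leq2^{e-1}\leq a/2$. The bound in \cite[Theorem D]{LRV} is $b\leq a+c$.

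\item Let $n=2d$ with $d$ odd, and suppose that no term of the $T$-partition shares a factor with $d$. Then $p=2$ and $e=1$, so all the terms are even. This excludes all the partitions considered in \cite[Theorem E]{LRV}.

\item Suppose that $T$ has only one non-trivial cycle, of prime length. This length is $p$, and
\[
p\geq\frac{n}{p^e}\,p\,(p-1)^{e-1}.
\]
So $n=p$, or else $p=2$ and $n$ is a power of $2$. In the latter case $n\leq4$ by \cite{CK}. The hypothesis on $\GG$ or on $n$ in the result quoted from \cite{CK} is therefore not needed.

\item At most $(e-1)n/p$ points lie in cycles of length coprime to $n$. Thus $T$ is nearly free of fixed points when the prime factors of $n$ are large compared with their exponents. For every odd $n$, the inequality $p-1\geq p^{\log_32}$ gives $s(n)\geq n^{\log_32}>n^{0.63}$.
\end{enumerate}

For a prime power $p^e$ with $e\geq2$, our results give
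\[
p\,(p-1)^{e-1}\leq s(p^e)\leq p^e\Bigl(1-\frac1p\Bigr)^{\lfloor e/2\rfloor}.
\]
The two sides agree only for $e=2$. By item (5), the left-hand side is not attained when $p=2$ and $e\geq3$, so Theorem~\ref{T:exact} does need some hypothesis on $n$. We leave open whether the construction of Section~\ref{S:examples} is always optimal.

\begin{que}
Is it true, for every $n>1$, that
\[
s(n)=n\,\min_{p\mid n}\Bigl(1-\frac1p\Bigr)^{\min\{e_p(n)-1,\ \lfloor\Omega(n)/2\rfloor\}}\,?
\]
\end{que}

\begin{thebibliography}{99}

\bibitem{Amb}
A.~Ambainis, \emph{Polynomial degree vs.\ quantum query complexity}, J. Comput. System Sci. \textbf{72} (2006), 220--238.

\bibitem{CMS}
S.~Camp-Mora and R.~Sastriques, \emph{A criterion for decomposability in QYBE}, Int. Math. Res. Not. IMRN (2023), 3808--3813.

\bibitem{CK}
M.~Castelli and A.~Kanrar, \emph{On indecomposable involutive solutions to the Yang--Baxter equation whose squaring map is a $p$-cycle}, arXiv:2508.01613.

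\bibitem{CJO}
F.~Ced\'o, E.~Jespers and J.~Okni\'nski, \emph{Braces and the Yang--Baxter equation}, Comm. Math. Phys. \textbf{327} (2014), 101--116.

\bibitem{CO21}
F.~Ced\'o and J.~Okni\'nski, \emph{Constructing finite simple solutions of the Yang--Baxter equation}, Adv. Math. \textbf{391} (2021), 107968.

\bibitem{CO23}
F.~Ced\'o and J.~Okni\'nski, \emph{Indecomposable solutions of the Yang--Baxter equation of square-free cardinality}, Adv. Math. \textbf{430} (2023), 109221.

\bibitem{Dietzel}
C.~Dietzel, \emph{Endocabling of involutive solutions to the Yang--Baxter equation, with an application to solutions whose diagonal is a cyclic permutation}, arXiv:2504.14339.

\bibitem{DPT}
C.~Dietzel, S.~Properzi and S.~Trappeniers, \emph{Indecomposable involutive set-theoretical solutions to the Yang--Baxter equation of size $p^2$}, arXiv:2403.18653.

\bibitem{ESS}
P.~Etingof, T.~Schedler and A.~Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. \textbf{100} (1999), 169--209.

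\bibitem{LRV}
V.~Lebed, S.~Ram\'irez and L.~Vendramin, \emph{Involutive Yang--Baxter: cabling, decomposability, and Dehornoy class}, Rev. Mat. Iberoam. \textbf{40} (2024), 623--635.

\bibitem{RV}
S.~Ram\'irez and L.~Vendramin, \emph{Decomposition theorems for involutive solutions to the Yang--Baxter equation}, Int. Math. Res. Not. IMRN (2022), 18078--18091.

\bibitem{Rump05}
W.~Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. \textbf{193} (2005), 40--55.

\bibitem{Rump07}
W.~Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra \textbf{307} (2007), 153--170.

\end{thebibliography}

\end{document}
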